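\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ptl}{\mathsf{PTL}}
\newcommand{\pptl}{\mathsf{PosPTL}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{On the Piecewise Testable Separability of String Constraints:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the separability problem for straight-line string constraints: given two such constraints, is there a piecewise testable set containing every solution of the first and no solution of the second? Abdulla, Atig, Dave and Krishna proved this decidable using ordered multi-pushdown automata, Parikh images and a general theorem on full trios. We give a short proof from Kleene's theorem and Higman's lemma. We first show that separability is settled by a descending chain of downward closures. We then compute these closures by writing each string variable as a concatenation of tapes of one finite automaton. The procedure also returns a separator when there is one.
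\end{abstract}

\section{Introduction}

Programs that manipulate \emph{strings} are often analysed by translating their execution paths into string constraints. Once transducers are allowed, satisfiability of these constraints is undecidable. The \emph{straight-line} (SL) fragment of Lin and Barcel\'o~\cite{LB} regains decidability by assigning each variable at most once, from variables that are already available. For a conjunction of two SL constraints, satisfiability is again undecidable~\cite{AADK}. One may still try to refute the conjunction with an \emph{interpolant}, or \emph{separator}: a simple set that contains the solutions of one constraint and avoids those of the other.

Abdulla, Atig, Dave and Krishna~\cite{AADK} showed that the existence of a regular separator is undecidable. Their main result is that the existence of a \emph{piecewise testable} ($\ptl$) separator is decidable. Their proof encodes the solutions as the language of an ordered multi-pushdown automaton. It shows that such languages form a full trio and, through a translation into grammars, that their Parikh images are semilinear. It then invokes the theorem of Czerwi\'nski et al.~\cite{CMRZZ}, which reduces $\ptl$-separability to the diagonal problem and rests on Simon's factorization forests. Finally, it transfers separators between words and tuples of words.

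In this paper, we prove the same theorem (Theorem~\ref{thm:main}) without any of these steps. First, we intersect alternately with the two solution sets, taking the downward closure each time. The resulting chain stabilises, and its limit is empty exactly when a separator exists (Lemma~\ref{lem:chain}). It remains to compute downward closures. For a rational relation, this is an induction on a rational expression (Lemma~\ref{lem:rat}). The solution set of an SL constraint need not be rational, as $x=yy$ shows. However, it arises from a rational relation by concatenating adjacent components (Lemma~\ref{lem:split}), and this operation commutes with downward closure. Like~\cite{AADK}, we do not determine the complexity of the problem.

\head{Related work.}
Each of our three ingredients has a precedent. Our contribution is to observe that together they prove the theorem directly.
The iteration in Lemma~\ref{lem:chain} is a variant of a method for regular languages due to Czerwi\'nski and Martens, reported by Holub, Jir\'askov\'a and Masopust~\cite[Section~3]{HJM}. Infinite alternating chains as the obstruction to separability come from~\cite{CMM}.
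Removing concatenation by splitting variables and guessing intermediate states is the technique used for satisfiability in~\cite{LB,HJLRV,chain}. Lemma~\ref{lem:split} is a version of it that keeps track of all solutions, and Lemma~\ref{lem:tape} is the classical composition construction~\cite{EM}, also used in~\cite{chain}.
Lemma~\ref{lem:rat} is the version for tuples of a familiar computation on regular expressions (cf.~\cite{ACBJ}).
That $\ptl$-separability is decidable in a full trio exactly when downward closures are computable is shown in~\cite{CMRZZ}; see~\cite{GS,Z} for other orders. We prove below everything we need from these works.

\section{Preliminaries}

\head{Notations.}
We fix a finite alphabet $\Sigma$, write $\epsilon$ for the empty word, and put $\Sigma_\epsilon=\Sigma\cup\{\epsilon\}$ and $[i,j]=\{i,\dots,j\}$. Tuples of words are multiplied componentwise, which defines the product $RS$ and the star $R^*$ of sets of tuples.

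A \emph{box} is a Cartesian product $K_1\times\dots\times K_n$ of regular languages, given by finite automata. A set of tuples is \emph{regular} if it is a finite union of boxes. For $\#\notin\Sigma$, the injective encoding $(u_1,\dots,u_n)\mapsto u_1\#\cdots\#u_n$ sends regular sets to regular languages. Hence emptiness and equality of regular sets are decidable.

\head{Multi-tape automata.}
An \emph{$m$-tape automaton} $\Mm$ is a finite automaton with transitions labelled by elements of $(\Sigma_\epsilon)^m$. It recognises the set $\Rr(\Mm)\subseteq(\Sigma^*)^m$ of products of the labels along its accepting runs. Such sets are called \emph{rational}. A \emph{transducer} is a $2$-tape automaton. Boxes are rational (read the tapes one after another), and so are finite unions of rational sets. By Kleene's theorem, applied over the alphabet $(\Sigma_\epsilon)^m$, one can compute from $\Mm$ an expression that builds $\Rr(\Mm)$ from finite sets by union, product and star.

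\head{Well-quasi orders.}
We write $u\preceq v$ if $u$ is obtained from $v$ by deleting letters, and we compare tuples componentwise. For a set $X$ of tuples, $X\dn$ consists of the tuples below some element of $X$, and $X\up$ of those above some element of $X$. Higman's lemma~\cite{Hig} states that $\preceq$ is a well-quasi order on words, and hence on $(\Sigma^*)^n$. We use it in two standard forms:
\begin{itemize}
\item[(H1)] every upward closed subset of $(\Sigma^*)^n$ is $F\up$ for some finite set $F$;
\item[(H2)] every descending chain of downward closed subsets of $(\Sigma^*)^n$ is eventually constant.
\end{itemize}

\head{String constraints.}
An \emph{SL formula} over the variables $x_1,\dots,x_n$ has, up to a renumbering of the variables, the form
\[
\Psi \;=\; \Psi'\wedge\bigwedge_{i=1}^{k}(x_i,t_i)\in\Rr(\Tt_i).
\]
Here $\Psi'$ is a conjunction of \emph{membership constraints} $x_j\in K$ with $K$ regular, each $\Tt_i$ is a transducer, and each term $t_i$ is a concatenation of variables among $x_{i+1},\dots,x_n$. Variables may be repeated, and transducers need not be functional. We take the terms to be nonempty, since a constraint with an empty term is a membership constraint. The set of solutions of $\Psi$ is denoted by $\Ll(\Psi)\subseteq(\Sigma^*)^n$.

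\head{The separability problem.}
A set $S$ \emph{separates} $I$ from $E$ if $I\subseteq S$ and $S\cap E=\emptyset$. The separability problem for a class of separators takes two SL formulas $\Psi_1,\Psi_2$ over $x_1,\dots,x_n$ and asks whether some set in the class separates $\Ll(\Psi_1)$ from $\Ll(\Psi_2)$. The two formulas may be straight-line with respect to different orders of the variables.

\section{$\ptl$-Separability of String Constraints}

We first reduce separability of arbitrary sets to a sequence of downward closures. Then we compute downward closures of rational relations. Finally, we pass from SL formulas to rational relations and deduce the main theorem.

\head{Piecewise testable languages.}
A \emph{piece language} is a set $(\Sigma^*)^n\,\mathbf v_1\,(\Sigma^*)^n\cdots\mathbf v_\ell\,(\Sigma^*)^n$ with all $\mathbf v_i\in(\Sigma_\epsilon)^n$. Equivalently, it is the upward closure of a single tuple, namely $\mathbf v_1\cdots\mathbf v_\ell$. An \emph{$n$-$\ptl$} is a finite Boolean combination of piece languages. By (H1), every upward closed set is an $n$-$\ptl$. Taking complements, so is every downward closed set.

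Given any $I,E\subseteq(\Sigma^*)^n$, define
\begin{equation}\label{eq:chain}
D_0=(\Sigma^*)^n,\qquad
D_{j+1}=\begin{cases}
(I\cap D_j)\dn & \text{if $j$ is even},\\
(E\cap D_j)\dn & \text{if $j$ is odd}.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:chain}
There is an $N$ with $D_N=D_{N+1}=D_{N+2}$. For any such $N$, some $n$-$\ptl$ separates $I$ from $E$ iff $D_N=\emptyset$.
\end{lemma}

\begin{proof}
Each $D_j$ is downward closed, so $D_{j+1}\subseteq D_j$. Thus $N$ exists by (H2).

Suppose $D_N=\emptyset$. Then the layers $D_j\setminus D_{j+1}$, for $j<N$, are $n$-$\ptl$s that partition $(\Sigma^*)^n$. For even $j$ the layer avoids $I$, because $I\cap D_j\subseteq D_{j+1}$. Likewise, for odd $j$ it avoids $E$. So the union of the odd layers separates $I$ from $E$.

Suppose $D=D_N\neq\emptyset$. As $D=(I\cap D)\dn=(E\cap D)\dn$, every element of $D$ lies below an element of $I\cap D$ and below an element of $E\cap D$. Hence there is an infinite chain $\mathbf w_0\preceq\mathbf w_1\preceq\cdots$ whose terms lie alternately in $I$ and in $E$. Along this chain, membership in a piece language is eventually constant, and therefore so is membership in any $n$-$\ptl$. Membership in a separator would alternate forever.
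\end{proof}

\head{Downward closures of rational relations.}
To run the iteration~\eqref{eq:chain} we need to compute downward closures. We begin with the rational case.

\begin{lemma}\label{lem:rat}
For a rational set $R\subseteq(\Sigma^*)^m$, one can compute $R\dn$ as a regular set.
\end{lemma}

\begin{proof}
We use induction on an expression for $R$. The closure of a finite set is finite. For union and product we have
\[
(R\cup S)\dn=R\dn\cup S\dn,\qquad (RS)\dn=(R\dn)(S\dn),
\]
and the componentwise product of two boxes is a box.

For the star, let $\mathbf e_j(a)$ be the tuple with the letter $a$ in component $j$ and $\epsilon$ elsewhere, and compute $B_j=\{a\in\Sigma\mid\mathbf e_j(a)\in R\dn\}$. We claim that
\[
(R^*)\dn=B_1^*\times\dots\times B_m^*.
\]
Every letter in component $j$ of a tuple of $R$ belongs to $B_j$, which gives the inclusion from left to right. Conversely, every tuple on the right is a product of tuples $\mathbf e_j(a)\in R\dn$, so it lies in $(R\dn)^*\subseteq(R^*)\dn$.
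\end{proof}

\subsection{From SL formulas to multi-tape automata}

We show how to add one tape to an automaton, and then use this to process the constraints of an SL formula one at a time.

\begin{lemma}\label{lem:tape}
Given an $m$-tape automaton $\Mm$, a transducer $\Tt$ and $j\in[1,m]$, one can construct an $(m+1)$-tape automaton recognising
\[
\{(y,z_1,\dots,z_m)\mid (z_1,\dots,z_m)\in\Rr(\Mm)\text{ and }(y,z_j)\in\Rr(\Tt)\}.
\]
\end{lemma}

\begin{proof}
Give each state of $\Tt$ and of $\Mm$ an idle loop, reading $\epsilon$ on all tapes. In the product of the two automata, combine a transition of $\Mm$ labelled $(a_1,\dots,a_m)$ and a transition of $\Tt$ labelled $(b,a_j)$ into one labelled $(b,a_1,\dots,a_m)$. An accepting run of the product projects to accepting runs on $(z_1,\dots,z_m)$ and on $(y,z_j)$. Conversely, given two such runs, pair the transitions that read the same position of $z_j$, and pair each remaining transition with an idle loop.
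\end{proof}

A \emph{grouping} is a map $\mu\colon(\Sigma^*)^m\to(\Sigma^*)^n$ that cuts the list of components into $n$ fixed nonempty intervals and concatenates the words in each. An example is $\mu(z_1,z_2,z_3)=(z_1z_2,z_3)$.

\begin{lemma}\label{lem:split}
Given an SL formula $\Psi$, one can compute a rational set $R$ and a grouping $\mu$ such that $\Ll(\Psi)=\mu(R)$.
\end{lemma}

\begin{proof}
We may assume that each $x_i$ has exactly one membership constraint $x_i\in K_i$. For $i\le k$, we absorb it into $\Tt_i$ by running an automaton for $K_i$ on the first tape. Let $L_i$ be the set of values of $(x_i,\dots,x_n)$ that satisfy the constraints involving only these variables, so that $L_1=\Ll(\Psi)$. We put $L_i$ in the required form for $i=k+1,k,\dots,1$. The set $L_{k+1}=K_{k+1}\times\dots\times K_n$ is rational, and the identity is a grouping.

Suppose $L_{i+1}=\mu(R)$. When $(x_{i+1},\dots,x_n)$ has the value $\mu(\mathbf z)$, the term $t_i$ has the value $z_{j_1}\cdots z_{j_r}$, for fixed indices $j_1,\dots,j_r$ that need not be distinct. Let $\Tt_i^{p,q}$ be $\Tt_i$ with $p$ as its only initial state and $q$ as its only accepting state. Cutting a run at the boundaries of the $r$ factors, or gluing $r$ runs together, we see that $(u,z_{j_1}\cdots z_{j_r})\in\Rr(\Tt_i)$ iff there are states $q_0,\dots,q_r$, with $q_0$ initial and $q_r$ accepting, and a factorisation $u=y_1\cdots y_r$ such that
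\begin{equation}\label{eq:cut}
(y_\ell,z_{j_\ell})\in\Rr(\Tt_i^{q_{\ell-1},q_\ell})\qquad\text{for all }\ell\in[1,r].
\end{equation}
For each such sequence of states, the tuples $(y_1,\dots,y_r,\mathbf z)$ that satisfy $\mathbf z\in R$ and~\eqref{eq:cut} form a rational set, by $r$ applications of Lemma~\ref{lem:tape}. Let $R'$ be the union of these finitely many sets. Then $L_i=\mu'(R')$ for the grouping $\mu'(y_1,\dots,y_r,\mathbf z)=(y_1\cdots y_r,\mu(\mathbf z))$.
\end{proof}

\begin{lemma}\label{lem:down}
Given an SL formula $\Psi$ and a regular set $D\subseteq(\Sigma^*)^n$, one can compute $(\Ll(\Psi)\cap D)\dn$ as a regular set.
\end{lemma}

\begin{proof}
Downward closure commutes with unions and with permuting coordinates. So we may assume that $D$ is a box and that the variables are in the straight-line order of $\Psi$. Intersecting with $D$ only adds membership constraints, so Lemma~\ref{lem:split} gives $\Ll(\Psi)\cap D=\mu(R)$.

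The subwords of $zz'$ are exactly the words $vv'$ with $v\preceq z$ and $v'\preceq z'$. As $\mu$ uses each component exactly once, it follows that $\mu(R)\dn=\mu(R\dn)$. Lemma~\ref{lem:rat} computes $R\dn$ as a finite union of boxes, and $\mu$ maps boxes to boxes.
\end{proof}

Lemmas~\ref{lem:chain} and~\ref{lem:down} now give the main result of~\cite{AADK}.

\begin{theorem}\label{thm:main}
It is decidable whether two given SL formulas are separable by an $n$-$\ptl$.
\end{theorem}

\begin{proof}
Let $I=\Ll(\Psi_1)$ and $E=\Ll(\Psi_2)$. Using Lemma~\ref{lem:down}, compute the regular sets $D_0,D_1,\dots$ of~\eqref{eq:chain} until three consecutive ones are equal. By Lemma~\ref{lem:chain} this happens, and the formulas are separable iff these three sets are empty.
\end{proof}

\begin{remark}
In the positive case the procedure yields a separator, the union of the odd layers. To express it by piece languages, enumerate for each $j$ the finite sets $F$ until $F\up$ is the complement of $D_j$. This test is decidable through the encoding with $\#$, and it eventually succeeds by (H1).
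\end{remark}

\begin{remark}
Downward closure commutes with unions and with every projection $\pi$ onto a subset of the coordinates, and $\pi(L)\cap D=\pi(L\cap\pi^{-1}(D))$. Hence Lemma~\ref{lem:down} and Theorem~\ref{thm:main} extend to finite disjunctions of SL formulas with existentially quantified variables. This covers Boolean combinations of membership constraints, as well as interpolants that may mention only shared variables.
\end{remark}

\section{$\pptl$-Separability of String Constraints}

Lemma~\ref{lem:down} also gives the decidability result of~\cite{AADK} for positive separators. An \emph{$n$-$\pptl$} is built from piece languages by finite unions (possibly empty) and intersections. By (H1), these are exactly the upward closed sets.

\begin{corollary}
It is decidable whether two given SL formulas are separable by an $n$-$\pptl$.
\end{corollary}

\begin{proof}
Let $I$ and $E$ be the two solution sets. The largest upward closed set that avoids $E$ is the complement of $E\dn$. So, as observed in~\cite{AADK}, a separator exists iff $I\cap E\dn=\emptyset$. Use Lemma~\ref{lem:down} to compute $E\dn$ and then $(I\cap E\dn)\dn$, and test the latter for emptiness.
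\end{proof}

\section{Examples}

We end with one run of the procedure for each possible answer. Equations stand for constraints with the identity transducer, and solutions are written in the order $(x,y)$.

\begin{example}
Over $\Sigma=\{a,b\}$, let $\Psi_1$ be $x=yy\wedge y\in a^*b$ and let $\Psi_2$ be $x=y\wedge y\in b^*$. For $\Psi_1$, Lemma~\ref{lem:split} gives $R=\{(a,a,a)\}^*\{(b,b,b)\}$ and $\mu(z_1,z_2,z_3)=(z_1z_2,z_3)$. With $K=a^*\{\epsilon,b\}$, Lemma~\ref{lem:rat} gives $R\dn=K\times K\times K$. The chain is
\[
D_1=KK\times K,\qquad D_2=\{\epsilon,b\}\times\{\epsilon,b\},\qquad D_3=\emptyset,
\]
so $D_1\setminus D_2$ is a separator. There is no positive separator in either direction, since the chain $(b,b)\preceq(bb,b)\preceq(bb,bb)$ alternates between the two solution sets.
\end{example}

\begin{example}
Over $\Sigma=\{a\}$, let $\Psi_1$ be $x=yy\wedge y\in a^+$ and let $\Psi_2$ be $x=y\wedge y\in a^+$. The solution sets are disjoint, but $D_0=D_1=D_2=a^*\times a^*$, so no $2$-$\ptl$ separates them. An infinite alternating chain is $(a^2,a)\preceq(a^2,a^2)\preceq(a^4,a^2)\preceq(a^4,a^4)\preceq\cdots$.
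\end{example}

\end{document}
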